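\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{Def}[Lemma]{Definition}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title[Symmetry rank and intermediate Ricci curvature]{The maximal symmetry rank in positive intermediate Ricci curvature}
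\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grove and Searle showed that a closed positively curved $n$-manifold has symmetry rank at most $\lfloor\frac{n+1}{2}\rfloor$. We prove that the same sharp bound holds under the weaker condition $\Ric_k>0$, for every $k$, as soon as $n\ge 224k+980$. It follows from a classification: a closed simply connected manifold with $\Ric_k>0$ and symmetry rank at least $\frac n7+80k+350$ has the rational cohomology of a sphere or of a complex or quaternionic projective space. The main tool is a connectedness theorem for the space of paths that close up under a torus action.
\end{abstract}
\maketitle

\section{Introduction}

A Riemannian manifold $M^n$ has \emph{positive $k$-th intermediate Ricci curvature}, written $\Ric_k>0$, if $\sum_{i=1}^k\sec(v,e_i)>0$ for all orthonormal vectors $v,e_1,\dots,e_k$. As $k$ runs from $1$ to $n-1$, these conditions lead from positive sectional curvature to positive Ricci curvature. One would like to know for how long the rigidity of the former survives along the way.

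A good test case is the \emph{symmetry rank}, the largest dimension of a torus acting effectively and isometrically. For $k=1$, Grove and Searle \cite{GS} proved that it is at most $\lfloor\frac{n+1}2\rfloor$, the value for the round sphere. Wilking \cite{Wi} determined the homotopy type of simply connected examples of rank at least $\frac n4+1$ for $n\ge10$, and the possible cohomology rings for rank at least $\frac n6+1$ and $n\ge 6000$. At the other end, Corro and Galaz-Garc\'ia \cite{CG} constructed manifolds of positive Ricci curvature with symmetry rank $n-2$.

The problem of finding the maximal symmetry rank for the intermediate conditions was taken up by Mouill\'e, who proved the following.

\begin{theorem*}[\cite{Mo}]
A closed manifold $M^n$ with $\Ric_k>0$ has symmetry rank at most $\lfloor\frac{n+1}2\rfloor$ if $k=2$, and at most $\lfloor\frac{n+k}2\rfloor-1$ if $k\ge3$.
\end{theorem*}

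Kennard and Mouill\'e \cite{KM} proved rigidity results for actions of maximal rank, and Kennard, Mouill\'e and Nienhaus \cite{KMN} studied tori of bounded rank for $k=2$. For $k\ge5$, the bound above exceeds that of Grove and Searle in every dimension. We show that the dependence on $k$ disappears until $k$ reaches a fixed fraction of the dimension.

\begin{maintheorem}\label{rank}
Let $M^n$ be a closed connected Riemannian manifold with $\Ric_k>0$. If $n\ge 224k+980$, then the symmetry rank of $M$ is at most $\lfloor\frac{n+1}{2}\rfloor$.
\end{maintheorem}

The bound is attained by the round sphere. A linear restriction on $k$ is necessary, since for $n=4m-2$ the product $\mathbb S^{2m-1}\times\mathbb S^{2m-1}$ has $\Ric_{n/2+1}>0$ and symmetry rank $\frac n2+1$. Our constants are not optimized, and the values of $k$ between our range and $\frac n2$ remain open.

Theorem \ref{rank} is a consequence of a classification that starts far below the maximal rank.

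\begin{maintheorem}\label{class}
Let $M^n$ be a closed simply connected Riemannian manifold with $\Ric_k>0$, equipped with an effective isometric action of a torus of dimension
\[
r\ge \frac n7+80k+350 .
\]
Then $M$ has the rational cohomology ring of $\mathbb S^n$, $\mathbb{CP}^{n/2}$ or $\mathbb{HP}^{n/4}$.
\end{maintheorem}

This extends Wilking's classification, with rational coefficients, to all $k$. We make no claim about torsion or about the diffeomorphism type.

The usual tool for such results is Wilking's Connectedness Lemma. It holds for $\Ric_k>0$, but with a loss of $k-1$ degrees, and this loss matters however large $n$ is. Consider a product $B\times \mathbb S^{m}$ with $\dim B\le k-2$, with one torus acting freely on $B$ and another acting linearly on the sphere. Its fixed point sets satisfy all conclusions of the lemma, whatever $B$ may be. To exclude such a factor we use the loops that run along it. For a torus $T$ acting on $M$, set
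\[
\cL=\{(g,\gamma)\in T\times H^1([0,1],M) \mid \gamma(1)=g\gamma(0)\},\qquad
\cI=\{(g,y)\in T\times M\mid gy=y\}.
\]
We regard $\cI$ as the subspace of $\cL$ on which $\gamma$ is constant.

\begin{maintheorem}\label{loops}
Let $M$ be a closed connected Riemannian manifold with $\Ric_k>0$, equipped with an effective isometric action of a torus of dimension $r$. Then the inclusion $\cI\hookrightarrow\cL$ is $\big(\lceil\frac{2r}3\rceil-4k-5\big)$-connected.
\end{maintheorem}

The proof uses Grove's variational setting for isometry-invariant geodesics \cite{Gr}, with the isometry allowed to vary. The parallel fields of Synge's argument are replaced by fields whose derivative is a Killing field.

\subsection{Structure}
Section \ref{secloops} contains the proof of Theorem \ref{loops}. In Section \ref{secsmall} we apply it to manifolds with many fixed point sets of codimension at most six. Section \ref{secclass} proves Theorems \ref{class} and \ref{rank}, by an induction over involutions as in \cite{Wi}. The required estimate on binary codes is in Appendix \ref{appcode}.

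Cohomology always has rational coefficients. We call a closed manifold \emph{standard} if it has the cohomology ring of a sphere or of a complex or quaternionic projective space.

\section{A connectedness theorem for twisted loops}\label{secloops}

In this section we prove Theorem \ref{loops} by Morse theory for the energy $E(g,\gamma)=\frac12\int_0^1|\gamma'|^2$. The space $\cL$ is a Hilbert manifold. As $T$ is compact, the usual proof \cite{Gr} shows that $E$ satisfies the Palais--Smale condition and that its Hessian at a critical point is Fredholm. Let $\kappa>0$ be a lower bound for the sums defining $\Ric_k$. We identify elements of the Lie algebra $\ft$ of $T$ with Killing fields, and note that $r\le n=\dim M$.

\subsection{The second variation}
For $z=(g,\gamma)\in\cL$, let $\cV_z$ be the space of $H^1$ vector fields $v$ along $\gamma$ with $v(1)=g_*v(0)$. A chart of $\cL$ centered at $z$ is given by
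\begin{equation}\label{chart}
\cV_z\times\ft\ni(v,Y)\longmapsto\big(\exp(Y)g,\ t\mapsto \exp(tY)\cdot\exp_{\gamma(t)}v(t)\big).
\end{equation}
All second derivatives at $z$ are taken in this chart. We write $R(v)=\langle R(v,\gamma')\gamma',v\rangle$.

\begin{Lemma}\label{second}
At every $z\in\cL$, critical or not, the second derivative of $E$ is
\[
Q_z(v,Y)=\int_0^1|v'+Y|^2+2\langle Y,v'\rangle-R(v).
\]
In particular, $Q_z(v,Y)=-\int_0^1\big(2|v'|^2+R(v)\big)$ if $v'=-Y$.
\end{Lemma}

\begin{proof}
Put $\gamma_s=\exp_\gamma(sv)$. The energy at $(sv,sY)$ is $\frac12\int|W|^2$, where $W=\gamma_s'+sY(\gamma_s)$. At $s=0$ we have $\nabla_sW=v'+Y$ and $\nabla_s^2W=R(v,\gamma')v+2\nabla_vY$. Since $Y$ is Killing, $\langle\nabla_vY,\gamma'\rangle=-\langle Y',v\rangle$. Since $g_*Y=Y$, the function $\langle Y,v\rangle$ has the same value at both ends, so $-\int\langle Y',v\rangle=\int\langle Y,v'\rangle$.
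\end{proof}

Let $\lambda(t)$ be the $k$-th smallest eigenvalue of $R$ on $\gamma'(t)^\perp$, with $\lambda(t)=0$ if $\gamma'(t)=0$. The first $k$ eigenvalues $\lambda_i$ have sum at least $\kappa|\gamma'|^2$, so
\[
\Lambda(z):=\int_0^1\lambda\ \ge\ \frac{2\kappa}{k}E(z).
\]
The function $\Lambda$ is continuous on $\cL$. Let $\beta$ be the positive part of the quadratic form $\lambda|\cdot|^2-R$ on $T_{\gamma(t)}M$. Its trace is $\lambda+\sum_{i\le k}(\lambda-\lambda_i)$, the first term coming from the direction $\gamma'$. Hence
\begin{equation}\label{beta}
R(v)\ge\lambda|v|^2-\beta(v),\qquad \beta\ge0,\qquad \tr\beta\le(k+1)\lambda .
\end{equation}

\begin{Lemma}\label{curv}
For each $a>0$ there is $c>0$ such that the following holds whenever $E(z)\ge a$.
\begin{enumerate}
\item If $\Lambda(z)>2\pi^2$, then $Q_z$ has index at least $n-2(k+1)$.
\item If $\Lambda(z)\le20$, then $\int\big(2|v'|^2+R(v)\big)\ge c\|v\|_{H^1}^2$ on a subspace of $\cV_z$ of codimension at most $4(k+1)$.
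\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Extend $\gamma$ by $\gamma(t+1)=g\gamma(t)$. By averaging, there is $t_0$ such that $s(t)=\sin\pi(t-t_0)$ satisfies $\Lambda_s:=\int_{t_0}^{t_0+1}s^2\lambda\ge\Lambda/2>\pi^2$. A parallel field $w\neq0$ on $[t_0,t_0+1]$ gives an element $sw\in\cV_z$, and by \eqref{beta}
\[
Q_z(sw,0)\le\Big(\frac{\pi^2}2-\Lambda_s\Big)|w|^2+\int s^2\beta(w)<-\frac{\Lambda_s}2|w|^2+\int s^2\beta(w).
\]
The last term is a nonnegative form in $w$ of trace at most $(k+1)\Lambda_s$. So at most $2(k+1)$ of its eigenvalues exceed $\Lambda_s/2$.

(2) Equip $\cV_z$ with the norm $\|v\|_*^2=\int\lambda|v|^2+2|v'|^2$. The function $|v|$ is periodic, so its oscillation is at most $\frac12\|v'\|_{L^2}$. Its minimum is at most $(\Lambda^{-1}\int\lambda|v|^2)^{1/2}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eval}
|v(t)|^2\le\Big(\frac1\Lambda+\frac18\Big)\|v\|_*^2 .
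\end{equation}
By Bessel's inequality, $\sum_i\langle v_i(t),e\rangle^2\le\frac1\Lambda+\frac18$ for every $\|\cdot\|_*$-orthonormal family $v_i$ and every unit vector $e$. Together with \eqref{beta}, this shows that the nonnegative form $\int\beta(v)$ has trace at most $(k+1)(1+\frac\Lambda8)\le\frac72(k+1)$. So at most $4(k+1)$ of its eigenvalues exceed $\frac78$. On the orthogonal complement of the corresponding eigenspaces,
\[
\int 2|v'|^2+R(v)\ \ge\ \|v\|_*^2-\int\beta(v)\ \ge\ \tfrac18\|v\|_*^2 .
\]
Finally, \eqref{eval} and $\Lambda\ge2\kappa a/k$ bound $\|v\|_{H^1}$ by a fixed multiple of $\|v\|_*$.
\end{proof}

\subsection{Perturbing by the holonomy}
The equation $v'=-Y$ has at least $r$ independent solutions $(v,Y)$. However, a Killing field that vanishes along $\gamma$ only gives a null direction of $Q_z$. To handle these, we perturb $E$ by a function of the holonomy
\[
\Hol(g,\gamma)=g_*^{-1}\circ P_\gamma\in O(T_{\gamma(0)}M),
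\]
where $P_\gamma$ is parallel transport.

Fix $0<a<a'$. Let $c$ be as in Lemma \ref{curv}, and choose $\delta\in(0,1)$ with $3\delta^2<c$. Choose an even trigonometric polynomial $\varphi(h)=\sum_m\varphi_m\cos(mh)$ with $\varphi''(h)\le-1$ for $\delta\le|h|\le\pi$, and put
\[
f=\sum_m\varphi_m\tr(\Hol^m).
\]
This is a smooth function on $\cL$. It is the sum of $\varphi(h)$ over the eigenvalues $e^{ih}$ of $\Hol$.

The critical points of $E$ with $a\le E\le a'$ form a compact set $\mathcal C$. Let $\chi$ be a cutoff function which equals $1$ near $\mathcal C$ and for which $\chi f$ has bounded $C^2$-norm. Set $E_\varepsilon=E+\varepsilon\chi f$.

\begin{Lemma}\label{index}
For small $\varepsilon>0$, every critical point of $E_\varepsilon$ with $a\le E\le a'$ has index at least $\frac{2r}3-4(k+1)$.
\end{Lemma}

\begin{proof}
Otherwise there are critical points $z_\varepsilon$ of smaller index for a sequence $\varepsilon\to0$. By the Palais--Smale condition we may assume that they converge to some $z=(g,\gamma)\in\mathcal C$. The Hessian at $z_\varepsilon$ is then $Q_{z_\varepsilon}+\varepsilon\,d^2f_{z_\varepsilon}$, and its index is eventually at least that of $Q_z$. By Lemma \ref{curv}(1), we may therefore assume $\Lambda(z)\le2\pi^2$, and so $\Lambda(z_\varepsilon)\le20$.

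Let $\ft_0\subset\ft$ consist of the fields that vanish along $\gamma$. It acts faithfully on $T_{\gamma(0)}M$, and this action commutes with $\Hol(z)$. The orthogonal complement of its fixed subspace thus splits into planes $\Pi_l$, on which $\ft_0$ acts with a weight $\alpha_l$ and $\Hol(z)$ is a rotation by an angle $h_l\in[-\pi,\pi]$. For $Y\in\ft_0$, the point $(0,Y)$ in the chart \eqref{chart} is $(\exp(Y)g,\gamma)$. Therefore
\begin{equation}\label{d2f}
d^2f_z(0,Y)=2\sum_l\varphi''(h_l)\,\alpha_l(Y)^2\qquad(Y\in\ft_0).
\end{equation}
Let $b$ be the number of planes with $|h_l|\le\delta$.

Suppose first that $b\ge r/3$. Rotate a vector in such a plane by the angle $-th_l$ and transport it parallelly to $\gamma(t)$. This produces a $2b$-dimensional space of fields $w\in\cV_z$ with $|w'|\le\delta|w|$. On its intersection with the subspace of Lemma \ref{curv}(2),
\[
Q_z(w,0)=3\int|w'|^2-\int\big(2|w'|^2+R(w)\big)\le(3\delta^2-c)\|w\|_{H^1}^2 .
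\]
So $Q_z$ has index at least $2b-4(k+1)$, a contradiction.

Now suppose that $b<r/3$. Let $\ft_1\subset\ft_0$ be the common kernel of the $\alpha_l$ with $|h_l|\le\delta$, and let $\ft_2$ be a complement of $\ft_0$ in $\ft$. Then $\dim(\ft_1\oplus\ft_2)\ge r-b>2r/3$. Consider the pairs
\[
(v,Y)\in\cV_{z_\varepsilon}\times(\ft_1\oplus\ft_2)\qquad\text{with}\qquad v'=-Y .
\]
A solution of the differential equation is determined by $Y$ and the $n$ parameters $v(0)$, while the boundary condition imposes $n$ linear equations. So these pairs form a space of dimension greater than $2r/3$. By Lemmas \ref{second} and \ref{curv}(2), it has a subspace $U$ of codimension at most $4(k+1)$ on which $Q_{z_\varepsilon}(v,Y)\le-c\|v\|^2_{H^1}$.

Write $Y=Y_1+Y_2$ with $Y_i\in\ft_i$, and fix a norm on $\ft$. By \eqref{d2f}, $d^2f_z$ is negative definite on $\ft_1$. By continuity there are $c_1,C_1>0$, independent of $\varepsilon$, with
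\[
d^2f_{z_\varepsilon}(v,Y)\le-2c_1|Y_1|^2+C_1\big(\|v\|_{H^1}^2+|Y_2|^2\big).
\]
The $L^2$-norm along $\gamma$ vanishes on $\ft_1$ and is a norm on $\ft_2$. Since $v'=-Y$, it follows that $|Y_2|\le C_2\|v\|_{H^1}+o(1)|Y_1|$ on $U$ as $\varepsilon\to0$. For small $\varepsilon$, the Hessian on $U$ is thus at most
\[
-(c-\varepsilon C_3)\|v\|_{H^1}^2-\varepsilon c_1|Y_1|^2 .
\]
This is negative unless $v=0$ and $Y_1=0$, in which case $Y_2=0$ as well. So the Hessian is negative definite on $U$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loops}]
Consider a map $(D^i,\partial D^i)\to(\cL,\cI)$ with $i<\frac{2r}3-4(k+1)$. Choose $a'$ larger than the energies in its image, and let $a>0$ be small.

Near the compact set $\mathcal C$, the gradient of $E_\varepsilon$ is a $C^1$-small perturbation of a Fredholm map, and hence proper. On the rest of $\{a\le E\le a'\}$ it is bounded away from zero. So $E_\varepsilon$ satisfies the Palais--Smale condition on this set for small $\varepsilon$. By Marino and Prodi \cite{MP}, a further $C^2$-small perturbation makes the critical points nondegenerate, and the index bound of Lemma \ref{index} persists. Morse theory now deforms our map, relative to the boundary, into $\{E\le2a\}$.

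For small $a$, shortening paths retracts $\{E\le 2a\}$ onto the neighborhood $\{(g,y)\mid d(y,gy)^2\le4a\}$ of $\cI$ in $T\times M$. By the slice theorem, $\cI$ is locally a real analytic set, so it is a compact neighborhood retract. A sufficiently small neighborhood therefore deforms into $\cI$, relative to $\cI$, inside a fixed larger one. Hence $\pi_i(\cL,\cI)$ is trivial.
\end{proof}

\section{Fixed point sets of small codimension}\label{secsmall}

The goal of this section is Proposition \ref{many}, which treats the case of Theorem \ref{class} that induction does not reach. We first recall the version of the Connectedness Lemma for intermediate Ricci curvature.

\begin{theorem*}[Connectedness Lemma, {\cite[Theorem 2.1 and Remark 2.4]{Wi}}]
Let $M^n$ be closed and connected with $\Ric_k>0$.
\begin{enumerate}
\item The inclusion of a closed totally geodesic submanifold of codimension $d$ is $(n-2d+2-k)$-connected.
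\item Two closed totally geodesic submanifolds intersect if their codimensions add up to at most $n+1-k$.
\end{enumerate}
\end{theorem*}

Throughout this section, $M^n$ is closed and simply connected, $\Ric_k>0$, a torus $T$ acts effectively and isometrically, and
\begin{equation}\label{nlarge}
n\ge222k+980 .
\end{equation}

\begin{Lemma}\label{propagate}
Let $N\subset M$ be closed and totally geodesic of codimension $2\le d\le6$. Suppose that through degree $2k+16$, the ring $H^*(M)$ agrees with $\Q$ or with a polynomial ring $\Q[x]$. Then either $M$ is a rational sphere, or $H^*(M)$ is generated by $x$ and the Poincar\'e dual of $N$ is a nonzero multiple of a power of $x$.
\end{Lemma}

\begin{proof}
Put $l=d+k-2\le k+4$. The inclusion of $N$ is $(n-d-l)$-connected, so $N$ is simply connected. Let $e\in H^d(M)$ be its Poincar\'e dual. By \cite[Lemma 2.2]{Wi}, multiplication by $e$ is an isomorphism $H^i(M)\to H^{i+d}(M)$ for $l<i<n-d-l$.

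If $H^i(M)=0$ for $0<i\le2k+16$, the same follows for $0<i<n-l$, and $M$ is a rational sphere by duality. Otherwise some nonzero power of $x$ has degree in $(l,2k+16]$, since $2l\le 2k+16$. So $e\ne0$, and $e$ is a multiple of a power of $x$. It follows that $H^*(M)$ agrees with $\Q[x]$ below degree $n-l$. Poincar\'e duality shows that a power of $x$ generates $H^n(M)$, and then that $x$ generates the whole ring.
\end{proof}

\begin{Def}
Let $S_1,\dots,S_j\subset T$ be circles fixing a point $p$. Let $N_i$ be the component of $M^{S_i}$ through $p$, and $V_i$ its normal space at $p$. We call the circles a \emph{transverse family} at $p$ if the $V_i$ are pairwise orthogonal, $\dim V_i\le6$, and $S_i$ acts freely on the unit sphere of $V_i$.
\end{Def}

In a transverse family, $S_i$ acts trivially on $V_{i'}$ for $i'\ne i$. So $S=S_1\times\dots\times S_j$ is a $j$-dimensional subtorus of $T$.

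\begin{Prop}\label{many}
If there is a transverse family of $j=12k+54$ circles, then $M$ is standard.
\end{Prop}

We fix such a family. For $y\in M$ let $I(y)=\{i\mid y\notin N_i\}$. The isotropy group of $y$ in $S$ splits as
\[
S_y=\prod_{i\notin I(y)}S_i\ \times\ K_y,\qquad K_y\subset\prod_{i\in I(y)}S_i .
\]

\begin{Lemma}\label{rankone}
For every $y\in M$ we have $\dim K_y\le1$.
\end{Lemma}

\begin{proof}
Otherwise $K_y$ contains $\Z_2\times\Z_2$. The $(-1)$-eigenspaces of its three involutions on $T_yM$ have total dimension at most $2n$. So one of them, $\sigma$, has a fixed point component $F\ni y$ of codimension at most $2n/3$. The component of $M^S$ through $p$ has codimension at most $6j$. By \eqref{nlarge} we have $2n/3+6j\le n+1-k$, so it meets $F$, and hence $p\in F$.

Now $\sigma$ has a nontrivial coordinate in $S_i$ for some $i\in I(y)$, and so acts as $-1$ on $V_i$. Thus $T_pF\subset T_pN_i$. Both submanifolds are totally geodesic, so $y\in F\subset N_i$. This contradicts $i\in I(y)$.
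\end{proof}

The next lemma is the application of Theorem \ref{loops}. It uses the eigenspaces of the power maps, as is familiar from free loop spaces \cite{BFG}.

\begin{Lemma}\label{lowdegree}
The space $\bigoplus_{i\le2k+16}\pi_i(M)\otimes\Q$ is either zero, or one-dimensional and concentrated in an even degree.
\end{Lemma}

\begin{proof}
Form $\cL$ and $\cI$ for the torus $S$. By Theorem \ref{loops}, the inclusion $\cI\subset\cL$ is $(4k+31)$-connected. Let $\cI^0\subset\cI$ be the closed set of pairs $(g,y)$ with $g$ in the identity component $S_y^0$. There are only finitely many isotropy groups, so we may choose $m\ge2$ divisible by the order of every $S_y/S_y^0$. The power map
\[
\psi\colon\cL\to\cL,\qquad\psi(g,\gamma)=(g^m,\ \gamma*g\gamma*\dots*g^{m-1}\gamma),
\]
commutes with the fibration $\cL\to M$, $(g,\gamma)\mapsto\gamma(0)$, and sends $\cI$ into $\cI^0$.

Let $P\to M$ be the fibration of paths starting at $p$, and denote pullbacks to $P$ by a subscript. The inclusion $\cI_P\subset\cL_P$ is again $(4k+31)$-connected.

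As $P$ is contractible, $\cL_P$ is homotopy equivalent, compatibly with $\psi$, to the fiber $S\times\Omega M$ of $\cL$ over $p$. This fiber is a connected $H$-space with product $(g,\gamma)(\bar g,\bar\gamma)=(g\bar g,\gamma*g\bar\gamma)$, and $\psi$ is its $m$-th power map. So $H^*(\cL_P)$ is a free graded commutative algebra, and $\psi^*$ multiplies indecomposables by $m$. The eigenspace of $\psi^*$ for the eigenvalue $m$ is therefore a space of free generators. Let $U$ be the subspace obtained from it by keeping, in degree one, only the classes that vanish on $S\times\{\mathrm{const}\}$. Then
\[
\dim U^i=\dim\pi_{i+1}(M)\otimes\Q .
\]
We claim that $uu'=0$ for all $u,u'\in U$ of degree at most $2k+15$. In a free algebra this leaves room for at most one generator, of odd degree, so the claim implies the lemma.

The projection $\cI^0_P\to P$ is proper. Its fiber over a path ending at $y$ is $S^0_y$. In its Leray spectral sequence $E_2^{a,b}=H^a(P;\cH^b)$, the sheaf $\cH^b$ has stalks $H^b(S_y^0)$. So $\psi^*$ acts on the row $b$ by $m^b$, and the sequence degenerates. The restriction of $u$ to $\cI_P^0$ has eigenvalue $m$. It thus lies in filtration $|u|-1$, and has a leading term $\bar u\in H^{|u|-1}(P;\cH^1)$.

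Let $P_i\subset P$ be the set of paths ending in $N_i$. Restriction to the subspaces $S_i\times P_i\subset\cI_P^0$ gives an exact sequence of sheaves
\[
0\to\cK\to\cH^1\to\bigoplus_i\Q_{P_i}\to0,
\]
where $\cK$ has stalks $H^1(K_y^0)$. The space $P_i$ is the homotopy fiber of $N_i\to M$, so it is $(n-k-11)$-connected. Hence the image of $\bar u$ in $H^{|u|-1}(P_i)$ vanishes if $|u|>1$. If $|u|=1$, it vanishes because $u$ is zero on $S\times\{\mathrm{const}\}$. So $\bar u$ comes from $H^*(P;\cK)$, and likewise $\bar u'$.

By Lemma \ref{rankone}, the stalks of $\cK$ have dimension at most one. The product $\cK\otimes\cK\to\cH^2$ is therefore zero, and $\bar u\bar u'=0$. Thus the restriction of $uu'$ to $\cI_P^0$ lies in filtration $|u|+|u'|-1$, where the only eigenvalues of $\psi^*$ are $1$ and $m$. Since $\psi^*(uu')=m^2uu'$, this restriction is zero. As $\psi$ sends $\cI_P$ into $\cI_P^0$, the class $m^2uu'=\psi^*(uu')$ vanishes on $\cI_P$. Its degree is at most $4k+30$, so $uu'=0$.
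\end{proof}

It remains to exclude a generator of degree six. That the complex structure on the normal bundle of the fixed point set of a circle restricts the period was observed by Nienhaus \cite{Ni}. Here it suffices to look at its weights.

\begin{proof}[Proof of Proposition \ref{many}]
By Lemma \ref{lowdegree}, the minimal model of $M$ agrees with $\Q$ or $\Q[x]$ through degree $2k+16$. By Lemma \ref{propagate}, either $M$ is standard, or $H^*(M)$ is generated by a class $x$ of degree $6$ and every $N_i$ is dual to a nonzero multiple of $x$. Assume the latter.

Write $H^*(BS)=\Q[t_1,\dots,t_j]$, and let $\tilde x\in H^6_S(M)$ be the lift of $x$ that vanishes at $p$. The weights of $V_i$ are $\pm t_i$. For a suitable orientation, the equivariant Poincar\'e dual of $N_i$ is therefore
\[
\tilde e_i=a_i\tilde x+t_i^3,\qquad a_i\ne0 .
\]
The Connectedness Lemma and Poincar\'e duality give $\chi(N_1)=\chi(M)-1$. So $S$ has a fixed point $q\notin N_1$, and $q\in N_2$ by Lemma \ref{rankone}. From $\tilde e_1|_q=0$ we obtain
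\[
\tilde e_2|_q=t_2^3-\frac{a_2}{a_1}t_1^3 .
\]
The left side is the product of the three normal weights of $N_2$ at $q$. The right side is not a product of real linear forms, a contradiction.
\end{proof}

\section{The classification}\label{secclass}

In this section we prove Theorem \ref{class} and deduce Theorem \ref{rank}. We need two further results.

\begin{theorem*}[Isotropy Rank Theorem, \cite{Mo}; see \cite{GS} for $k=1$]
An isometric torus action on a closed manifold with $\Ric_k>0$ has an orbit of dimension at most $k$.
\end{theorem*}

\begin{theorem*}[New Intersection Theorem, {\cite[Theorem 5.1]{ABIM}}]
Let $D$ be a differential graded module over $\Q[t_1,\dots,t_s]$. Suppose that $D$ has a filtration with $w$ successive quotients, each finitely generated and free with zero differential. If the homology of $D$ is nonzero and of finite length, then $w\ge s+1$.
\end{theorem*}

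We also use the following standard facts about torus actions on closed manifolds, all in \cite{AP}. If a manifold has no odd cohomology, neither has its fixed point set. For an action on an odd-dimensional rational sphere, the fixed point set is empty or an odd-dimensional rational sphere, and some orbit has dimension at most one.

We argue by induction on $n$, with $k$ fixed. So let $M^n$ and $T=T^r$ be as in Theorem \ref{class}, and assume the theorem in smaller dimensions. The slice representation at an orbit of dimension at most $k$ gives $r\le\frac{n+k}2$. Together with the lower bound on $r$, this implies \eqref{nlarge}. In particular, there is nothing to prove for small $n$.

\subsection{Maximal fixed point components}
Consider the components of the fixed point sets of nontrivial elements of $T$. They have even codimension, since $M$ is orientable and $T$ is connected. Call such a component $F$ \emph{maximal} if it is maximal under inclusion. The kernel of the action of $T$ on a maximal $F$ acts freely on the normal spheres, so it is finite or a circle. Call a maximal $F$ \emph{exceptional} if the kernel is a circle and the codimension is at most $6$.

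\begin{Lemma}\label{maximal}
Let $F$ be maximal and not exceptional. If $n$ is even, $F$ has no odd cohomology. If $n$ is odd, $F$ is a rational sphere. If $F$ has codimension at most $\frac{2n}7+1$, then $F$ is simply connected and standard, and $H^i(M)\to H^i(F)$ is an isomorphism for $i<\frac{3n}7-k$.
\end{Lemma}

\begin{proof}
Either an $r$-torus acts effectively on $F$, or an $(r-1)$-torus does and $\dim F\le n-8$. In both cases the rank hypothesis of Theorem \ref{class} holds for $F$. In particular $\dim F>k$, so $F$ has $\Ric_k>0$ and finite fundamental group. Its universal cover is standard by induction, and $H^*(F)$ is the invariant part of the cohomology of that cover. In odd dimensions the deck group acts trivially on cohomology, by the Lefschetz fixed point theorem. The last assertion follows from the Connectedness Lemma.
\end{proof}

\begin{Lemma}\label{involution}
Let $T'\subset T$ be a subtorus fixing a point $p$. Split $T_pM$ into $\lfloor n/2\rfloor$ orthogonal $T'$-invariant planes and possibly a line, and mark $u$ of the planes. If $\dim T'-u\ge\frac n7+100$, there is a maximal component through $p$ of codimension at most $\frac{2n}7+1$ whose normal space at $p$ is orthogonal to the marked planes and has no nonzero $T'$-fixed vector.
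\end{Lemma}

\begin{proof}
Recording the signs by which an involution acts on the planes identifies the $2$-torsion of $T'$ with a binary code of length $\lfloor n/2\rfloor$ and dimension $\dim T'$. Apply Lemma \ref{code} to the subcode that vanishes at the marked positions. We obtain an involution whose $(-1)$-eigenspace at $p$ has dimension at most $\frac{2n}7+1$. Take a maximal component containing its fixed point component through $p$.
\end{proof}

\begin{Lemma}\label{exceptional}
If there is an exceptional component, then $M$ is standard.
\end{Lemma}

\begin{proof}
Choose a point $p$ fixed by a subtorus $T'$ of dimension at least $r-k$, and take $T'$ to be the whole identity component of its isotropy group. Choose a transverse family at $p$ of maximal size, possibly empty. By Proposition \ref{many}, we may assume that it has fewer than $12k+54$ members.

Mark the planes that make up the normal spaces $V_i$. There are at most $36k+162$ of them, so Lemma \ref{involution} applies and provides a maximal component $F$. If $F$ were exceptional, its kernel would enlarge the transverse family. So $F$ is not exceptional. By Lemma \ref{maximal} and \eqref{nlarge}, $H^*(M)$ agrees through degree $2k+16$ with $\Q$, or with $\Q[x]$ where $|x|\in\{2,4\}$. Now apply Lemma \ref{propagate} to the given exceptional component.
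\end{proof}

\subsection{The middle degrees}
From now on we assume that no component is exceptional. The submanifolds of Lemma \ref{maximal} only see the cohomology of $M$ below degree $\frac{3n}7-k$. We show that the remaining degrees around the middle are too few to carry any additional cohomology.

By the Isotropy Rank Theorem and Lemmas \ref{involution} and \ref{maximal}, $M$ contains a standard $T$-invariant submanifold of even codimension. So if $n$ is even, $T':=T$ has a fixed point $p$. If $n$ is odd, a subtorus $T'$ of dimension at least $r-1$ has a fixed point $p$. Put
\[
R=H^*(BT'),\qquad A=H^*_{T'}(M).
\]
For every $T'$-fixed point $q$, let $N_q\ni q$ be a component as in Lemma \ref{involution}, with no marked planes. It is standard, and by \eqref{nlarge} its codimension is less than $\frac{3n}7-k$. We define an $R$-submodule $B\subset A$ as follows.

\begin{itemize}
\item If $N_p$ is a rational sphere, let $B$ be spanned by $1$ and the equivariant Poincar\'e dual of $p$.
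\item Otherwise $H^*(N_p)$ is generated by the restriction of a class $x\in H^*(M)$ of degree $2$ or $4$. The Poincar\'e dual of $N_p$ is a multiple of a power of $x$, and its product with another power of $x$ is nonzero in $H^n(M)$. So $x^m\ne0$ for $m=n/|x|$. Since $M$ has no odd cohomology in low degrees, $x$ has a lift $\tilde x\in A$. Let $B$ be spanned by $1,\tilde x,\dots,\tilde x^m$.
\end{itemize}

In both cases, the Gram matrix of the generators under the equivariant intersection pairing $A\times A\to R$ vanishes above the antidiagonal and has nonzero rational numbers on it. Hence $B$ is free on these generators, and it is a direct summand of $A$.

\begin{Lemma}\label{torsion}
$A/B$ is a torsion module.
\end{Lemma}

\begin{proof}
Suppose that $N_p$ is a rational sphere. Then its equivariant Poincar\'e dual lies in $R\cdot1$. It restricts at $p$ to the product of the normal weights, which is nonzero. So it is nonzero at every fixed point, and $M^{T'}\subset N_p$. By the localization theorem, $A$ has the same rank as $H^*_{T'}(N_p)$, namely two.

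In the other case, $H^*(N_q)$ is generated by $x$ for every $q$, by Lemma \ref{maximal}. Let $d$ be the codimension of $N_q$. Then $H^*_{T'}(N_q)$ is spanned by the powers $\tilde x^i$ with $i\le m-d/|x|$. The equivariant dual of $N_q$ is a polynomial in $\tilde x$ of degree at most $d/|x|$. So the Gysin map of $N_q$ has its image in $B$. The $N_q$ cover $M^{T'}$, so $B$ contains the image of the Gysin map of $M^{T'}$. This image has full rank by the localization theorem.
\end{proof}

\begin{Lemma}\label{free}
For every nontrivial subtorus $K\subset T'$, the $R$-module $H^*_{T'}(M^K)$ is free.
\end{Lemma}

\begin{proof}
Every component of $M^K$ is a component of $F^K$ for some maximal $F$. If $n$ is even, Lemma \ref{maximal} shows that $M^K$ has no odd cohomology, and the claim follows.

If $n$ is odd, it shows that every component of $M^K$ is an odd-dimensional rational sphere. As $M^K$ contains the fixed point $p$, it suffices to prove that $M^K$ is connected. Any component contains a point $y$ whose $T$-orbit has dimension at most one. So a torus of dimension at least $r-2$ fixes both $p$ and $y$. Its representations on $T_pM$ and $T_yM$ together define a binary code of length $n-1$. Requiring $k$ coordinates to vanish leaves a code of length less than $n-k$ and dimension at least $r-2-k>\log_2(2n)$.

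By Plotkin's bound, a code of length $L$ whose nonzero words have weight at least $L/2$ has at most $2L$ words. Hence there is an involution whose fixed point components through $p$ and $y$ have total codimension less than $n-k$. By the Connectedness Lemma they coincide. So $p$ and $y$ lie in one maximal component $F$, and $F^K$ is connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
By Lemma \ref{exceptional} we may assume that no component is exceptional, so that $A$ and $B$ are defined.

Let $\fp$ be a homogeneous prime ideal of $R$ other than the ideal $R^+$ of elements of positive degree. The linear forms in $\fp$ define a nontrivial subtorus $K\subset T'$, and $A_\fp\cong H^*_{T'}(M^K)_\fp$ by the localization theorem. This module is free by Lemma \ref{free}. By Lemma \ref{torsion}, $A/B$ is a direct summand of $A$ that is torsion, so $(A/B)_\fp=0$. Thus $A/B$ has finite length.

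Let $R\otimes H^*(M)$ be the minimal Hirsch--Brown model of the action \cite{AP}. It is a differential graded $R$-module with homology $A$, and its differential takes values in $R^+\otimes H^*(M)$. Choose cocycles representing the generators of $B$. Their reductions modulo $R^+$ are linearly independent in $H^*(M)$; let $H_0$ be their span. Dividing by these cocycles gives a differential graded module
\[
D=R\otimes\big(H^*(M)/H_0\big)
\]
with homology $A/B$.

By Lemma \ref{maximal} and Poincar\'e duality, $H^*(M)/H_0$ is concentrated in degrees between $\frac{3n}7-k$ and $\frac{4n}7+k$. The differential of $D$ strictly lowers the degree of the second tensor factor. Filtering by this degree gives at most
\[
\frac n7+2k+1<\dim T'
\]
successive quotients, each free with zero differential. By the New Intersection Theorem, $D$ is acyclic. A generator of lowest degree would be a cocycle and not a coboundary, so $D=0$. Hence $H^*(M)=H_0$, and $M$ is standard.
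\end{proof}

\begin{proof}[Proof of Theorem \ref{rank}]
Suppose that a torus of dimension $r>\lfloor\frac{n+1}2\rfloor$ acts effectively and isometrically on $M$. The fundamental group is finite, so a torus of the same dimension acts on the universal cover $\tilde M$. Since $n\ge224k+980$, we have $r\ge\frac n2\ge\frac n7+80k+350$. By Theorem \ref{class}, $\tilde M$ is standard.

If $n$ is even, then $\chi(\tilde M)>0$, and there is a fixed point. If $n$ is odd, then $\tilde M$ is a rational sphere, and a subtorus of dimension $r-1$ has a fixed point. The isotropy representation is faithful, so $2r\le n$ in the first case and $2(r-1)\le n-1$ in the second. Both contradict the choice of $r$.
\end{proof}

\appendix
\section{An estimate for binary codes}\label{appcode}

We need an explicit instance of the linear programming bound of McEliece, Rodemich, Rumsey and Welch \cite{MRRW}. It follows from this result of Navon and Samorodnitsky \cite{NS}: if $C\subset\Z_2^\ell$ is a code of minimal distance $d$, and $X\subset\Z_2^\ell$ spans a subgraph of the Hamming cube with largest eigenvalue at least $\ell-2d+1$, then $|C|\le\ell\,|X|$.

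\begin{Lemma}\label{code}
A binary linear code of length $\ell$ and dimension at least $\frac{2\ell}7+100$ contains a nonzero word of weight at most $\frac{2\ell}7+\frac12$.
\end{Lemma}

\begin{proof}
The hypothesis forces $\ell\ge140$. If the claim fails, the minimal distance satisfies $\ell-2d+1<\frac{3\ell}7$. Put $\tau=0.0495$ and $s=\lceil\tau\ell\rceil$. Let $X$ consist of the words of weight between $s$ and $s+19$.

On functions of the weight, the adjacency operator of $X$ is a symmetric tridiagonal $20\times20$ matrix with zero diagonal. Its off-diagonal entries are $\sqrt{(i+1)(\ell-i)}$ for $s\le i\le s+18$, and each is at least $\ell\sqrt{\tau(1-\tau)}$. So its largest eigenvalue is at least
\[
2\cos\Big(\frac\pi{21}\Big)\sqrt{\tau(1-\tau)}\;\ell>0.4289\,\ell>\frac{3\ell}7 .
\]
On the other hand,
\[
|X|\le19^{s+19}\sum_i\binom\ell i19^{-i}=19^{s+19}\Big(\frac{20}{19}\Big)^\ell,
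\]
which gives $\log_2|X|\le0.2843\,\ell+85$. Since $\log_2\ell\le0.0014\,\ell+9$, the code has dimension at most $0.2857\,\ell+94$, a contradiction.
\end{proof}

\end{document}
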